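\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathrm{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tn}[1]{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Effective Sample Size of a Reversible Markov Chain\\ in Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long must a Markov chain run to be as informative as $m$ independent draws from its target? The usual effective sample sizes answer this through a central limit theorem for a fixed number of expectations. We give a finite sample answer that holds for all estimands, dimensions and norms at once. For every reversible chain, the required run length is $m\{\trel+s(m)\}$ up to universal constants. Here $\trel$ is the relaxation time and $s(m)$ is the time the chain needs to spread over a fraction $1/m$ of the target. The upper and lower bounds match for each chain and all $m$ above a constant, with no logarithmic gap. No drift, minorization or entropy condition is imposed. As $m$ grows, the cost of an effective draw can fall from the mixing time to the relaxation time. On an expander with $N$ vertices it is of order $\log(2+N/m)$. The proof represents the output of the chain through Cox processes with squared Gaussian intensities.
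\end{abstract}

\section{Introduction}

The output of a Markov chain Monte Carlo (MCMC) run is commonly treated as a stand-in for an independent sample. It is used for means, but also for distribution functions, histograms and probabilities of events chosen after the run. An effective sample size (ESS) is meant to say how large that independent sample is.

Let $F$ be a distribution on a standard Borel space $\X$, and let $\{X_t\}$ be a stationary Markov chain whose kernel $P$ is reversible with respect to $F$. An \emph{estimation problem} consists of a dimension $p$, a norm $\|\cdot\|$ on $\real^p$, and a function $g:\X\to\real^p$ with $\E_F\|g\|^2<\infty$. The estimand is $\theta=\E_Fg$ and the estimator is $\theta_n=n^{-1}\sum_{t=1}^ng(X_t)$.

Vats, Flegal and Jones (2019) defined the multivariate ESS as $n(|\Lambda|/|\Sigma|)^{1/p}$, where $\Lambda=\mathrm{Var}_F\,g$ and $\Sigma$ is the covariance matrix in the Markov chain central limit theorem. Their theory holds $p$ fixed, and they leave large $p$ open. Pengel, Yang and Zhou (2024) obtain Gaussian approximations under drift and minorization conditions, in general for $p$ growing more slowly than $n^{1/2}$. For the summaries listed above, $p$ can far exceed $n$ and the norm is not Euclidean. A Gaussian approximation may then fail even for independent draws. We therefore compare the chain with independent sampling directly.

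Three kinds of results bear on this comparison.
(a) Spectral bounds charge one relaxation time per draw, but they depend on the norm. They cover scalars (Gillman, 1998), matrices (Garg et al., 2018), and Hilbert and $L_q$ spaces (Naor, Rao and Regev, 2020). For a general norm and $\|g\|\le1$, Rao (2025) bounds the error by a Gaussian term plus a term of order $p\,\trel/n$.
(b) Blocking (Yu, 1994) applies in any norm, but it waits for mixing in total variation between draws and typically loses a further logarithm.
(c) Uniform limit theorems, such as that of Doukhan, Massart and Rio (1995), impose entropy conditions on the estimand.
Closest in aim to our work, de Bernardini, Gallesco and Popov (2018) compare the whole occupation measure with that of an independent sample, for transition densities uniformly close to one. To our knowledge, no earlier result determines the required run length for a given general chain.

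We show that this run length is, up to universal constants,
\[
m\,\tau(m),\qquad \tau(m)=\trel+s(m),
\]
where $s(m)$ is the first time at which half of the transition law has density at most $m$ with respect to $F$. Thus the chain need not mix between effective draws. It is enough, and necessary, that each of $m$ consecutive segments lasts a relaxation time and spreads over a fraction $1/m$ of the target.

The main device in the proof is a variant of the isomorphism theorems that relate occupation fields to squared Gaussian fields (Dynkin, 1984; Le Jan, 2011; Sznitman, 2012). Their point process form appears in McCullagh and M{\o}ller (2006), Tamura and Ito (2007) and Eisenbaum (2008). Metropolis--Hastings and random scan Gibbs kernels usually have singular parts, which prevent a direct application. We cut the path into tours, in the spirit of Nummelin (1978), and prove an isomorphism for the tours, which here are not independent.

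After a short example, Section~\ref{sec:ess} states the main theorems and Section~\ref{sec:term} derives a termination rule. Section~\ref{sec:ex} computes $\tau(m)$ for several samplers, and Section~\ref{sec:disc} discusses limitations. The proofs of the theorems are in the supplementary material.

\subsection{An Illustrative Example}

Consider simple random walk on a 3-regular expander with $N$ vertices, so that $\trel$ is bounded. Since $\Sigma\le2\trel\Lambda$, the multivariate ESS is at least $n/(2\trel)$ whenever it is defined.

Now estimate, in the maximum norm, the probabilities of all sets that are traced by a path of at most $n$ vertices. The run is itself such a path, so its error is at least $1-n/N$. In contrast, $m$ independent draws are far apart when $N$ is large, and their error tends to $1/m$ as $N\to\infty$. Hence a large multivariate ESS does not guarantee that a run can replace even a few independent draws. We will see that the run length needed in the worst case is of order $m\log(2+N/m)$.

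\section{Effective Sample Size}\label{sec:ess}

Write $\tn{W}=(\E\|W\|^2)^{1/2}$. For independent $\xi_1,\xi_2,\dots\sim F$ and a fixed $b\in(0,1/2]$, set
\[
r_k=\tn{\frac1k\sum_{i=1}^kg(\xi_i)-\theta},\qquad e_m=\max_{1\le k\le m}\Big(\frac km\Big)^{1-b}r_k .
\]
We use $e_m$ as the error of $m$ independent draws. It equals $r_m$ unless $r_k$ falls faster than $k^{-(1-b)}$ over some range. In particular, $e_m=r_m=(\mathrm{tr}\,\Lambda/m)^{1/2}$ for the Euclidean norm. A bound $r_k\le Mk^{-a}$ for all $k$, with $a\le1-b$, gives $e_m\le Mm^{-a}$. Since $kr_k$ is nondecreasing, we always have $r_m\le e_m\le m^br_m$.

Let $\lambda$ be the top of the spectrum of $P$ on the mean zero functions in $L^2(F)$, and let $\trel=1/(1-\lambda)$. To avoid periodicity we use $P_t=e^{t(P-I)}$, the kernel of a Poisson$(t)$ number of steps. Let $f_t(x,y)$ be the density, with respect to $F\otimes F$, of the absolutely continuous part of $F(dx)P_t(x,dy)$. Define
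\[
M_t(m)=\iint\min(f_t,m)\,dF\,dF,\qquad s(m)=\inf\{t\ge0:M_t(m)\ge1/2\}.
\]
We call $s(m)$ the \emph{spreading time} and put $\tau(m)=\trel+s(m)$, which may be infinite.

\begin{theorem}\label{thm:upper}
There is a constant $A_b$, depending only on $b$, such that for every reversible chain, every estimation problem and every integer $m\ge1$,
\[
\tn{\theta_n-\theta}\le A_b\,e_m\qquad\text{for all } n\ge m\tau(m).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For each $A\ge1$ there are $c>0$ and $m_0$, depending only on $A$, with the following property. Take any reversible chain whose target is not concentrated on two points. If $m\ge m_0$ and $n\le c\,m\tau(m)$, then some estimation problem has
\[
\tn{\theta_n-\theta}>A\,e_m .
\]
In this problem either $p=1$, or $g$ is a vector of indicators and $\|\cdot\|$ is the maximum norm.
\end{theorem}

Let $N_A(m)$ be the smallest run length from which $\tn{\theta_n-\theta}\le Ae_m$ holds for all estimation problems. For $A\ge A_b$ and $m\ge m_0$, the two theorems give
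\[
c\,m\tau(m)\le N_A(m)\le\lceil m\tau(m)\rceil .
\]
So $\tau(m)$ plays the part of the integrated autocorrelation time when neither the estimand nor the norm is specified.

\begin{remark}
The function $s(m)$ is nonincreasing. Its first value $s(1)$ is the total variation mixing time from an average starting point, studied by M\"unch and Salez (2023) and Wolfer and Alquier (2024). For a geometrically ergodic reversible chain, $s(1)$ is finite, and so is $\trel$ (Roberts and Rosenthal, 1997). Such a chain therefore pays a bounded price per effective draw, even when its worst case mixing time is infinite. This covers the logistic regression sampler of Vats, Flegal and Jones (2019).
\end{remark}

\begin{remark}
Since $A_b$ does not depend on $p$, monotone convergence extends Theorem~\ref{thm:upper} to suprema over countable classes of functions. This includes Kolmogorov and $1$-Wasserstein distances. The class need not satisfy a central limit theorem.
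\end{remark}

\begin{remark}
One cannot take $b=0$, that is, replace $e_m$ by $r_m$ in every problem. Let $F$ be uniform on $N$ points, and let the chain hold or draw afresh from $F$ with equal probabilities. Then $\tau(m)\le4$. Estimate the $N$ point probabilities in the maximum norm and let $N\to\infty$. Then $r_m\to1/m$, while the longest holding period produces an error of order $(\log n)/n$.
\end{remark}

\section{Termination Rules}\label{sec:term}

Vats, Flegal and Jones (2019) compute in advance how many effective draws a given precision requires, as the tolerance tends to zero. Theorem~\ref{thm:upper} gives a finite sample rule of this kind in any norm.

\begin{corollary}
Suppose $r_k\le Mk^{-a}$ for all $k$, where $0<a\le1/2$. Suppose $X_1$ has density at most $w$ with respect to $F$. Given $\epsilon,\alpha>0$, put
\[
m=\Big\lceil\big(A_{1/2}M\sqrt{w/\alpha}\,/\epsilon\big)^{1/a}\Big\rceil .
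\]
Then $\Pr(\|\theta_n-\theta\|\le\epsilon)\ge1-\alpha$ for every $n\ge m\tau(m)$.
\end{corollary}

Indeed, the mean squared error is at most $w$ times its stationary value, and Markov's inequality applies. The calculation of $m$ involves only independent sampling, and the transition kernel enters only through $\tau(m)$. For instance, a countable class of events of Vapnik--Chervonenkis dimension $V$ has $r_k=O(\sqrt{V/k})$ (van der Vaart and Wellner, 1996, Sections 2.6 and 2.14). In that case $m$ is of order $wV/(\alpha\epsilon^2)$.

\section{Examples}\label{sec:ex}

In this section $m\ge2$, and $\asymp$ denotes equality up to constant factors.

\subsection{Finite State Spaces}

\begin{theorem}\label{thm:finite}
On $N$ states, $\tau(m)\le\trel\{1+\frac12\log_+(2N/m)\}$. For simple random walk on regular graphs with bounded degree and bounded $\trel$, $\tau(m)\asymp\log(2+N/m)$.
\end{theorem}

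The first bound does not involve the smallest stationary probability. It shows that once $m$ is of order $N$, the spectral gap alone controls the error in every norm.

\subsection{Vector Autoregressive Process}

Let $X_{t+1}=\phi X_t+(1-\phi^2)^{1/2}\epsilon_t$, where the $\epsilon_t$ are independent $N_d(0,I_d)$ and $1/2\le\phi<1$. Here $\trel=1/(1-\phi)$.

\begin{theorem}\label{thm:var}
With universal constants, $\tau(m)\asymp(1-\phi)^{-1}\log(2+d/\log m)$.
\end{theorem}

Thus the relaxation time becomes the right price only when $m$ is exponentially large in $d$.

\subsection{Random Scan Gibbs Sampler}

Let $F$ be a product of $d$ atomless distributions, and update one uniformly chosen coordinate per step. Then $\trel=d$. The transition law is singular until every coordinate has been updated, so $f_t$ is the constant $(1-e^{-t/d})^d$. Hence $\tau(m)\asymp d\log(2d)$ for all $m$. The spectral gap understates the worst case cost by a factor of order $\log(2d)$, however long the run.

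\section{Discussion}\label{sec:disc}

Autocorrelations determine the relaxation time, and the error in Euclidean norms. Our results identify the one further quantity needed for all other norms. The ratio $\tau(m)/\trel$ is, up to constants, the factor by which the most conservative scalar ESS overstates the value of a run.

The results have three limitations. First, they concern the worst estimation problem, and our constants are too large for numerical use. For a few fixed expectations the multivariate ESS remains the sharper tool. Second, $\tau(m)$ has to be bounded analytically, since we do not estimate it from the output. Third, reversibility is used in both proofs, and we do not know the corresponding formula for nonreversible chains.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}\small
\item Basu, R., Hermon, J. and Peres, Y. (2017). Characterization of cutoff for reversible Markov chains. \emph{Ann. Probab.} 45.
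\item de Bernardini, D. F., Gallesco, C. and Popov, S. (2018). On uniform closeness of local times of Markov chains and i.i.d. sequences. \emph{Stochastic Process. Appl.} 128.
\item Doukhan, P., Massart, P. and Rio, E. (1995). Invariance principles for absolutely regular empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31.
\item Dynkin, E. B. (1984). Gaussian and non-Gaussian random fields associated with Markov processes. \emph{J. Funct. Anal.} 55.
\item Eisenbaum, N. (2008). A Cox process involved in the Bose--Einstein condensation. \emph{Ann. Henri Poincar\'e} 9.
\item Garg, A., Lee, Y. T., Song, Z. and Srivastava, N. (2018). A matrix expander Chernoff bound. \emph{Proc. 50th STOC}.
\item Gillman, D. (1998). A Chernoff bound for random walks on expander graphs. \emph{SIAM J. Comput.} 27.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
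\item Le Jan, Y. (2011). \emph{Markov Paths, Loops and Fields}. Springer.
\item McCullagh, P. and M{\o}ller, J. (2006). The permanental process. \emph{Adv. Appl. Probab.} 38.
\item Meester, R. and Roy, R. (1996). \emph{Continuum Percolation}. Cambridge University Press.
\item M\"unch, F. and Salez, J. (2023). Mixing time and expansion of non-negatively curved Markov chains. \emph{J. \'Ec. polytech. Math.} 10.
\item Naor, A., Rao, S. and Regev, O. (2020). Concentration of Markov chains with bounded moments. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56.
\item Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43.
\item Pengel, A., Yang, J. and Zhou, Z. (2024). Gaussian approximation and output analysis for high-dimensional MCMC. arXiv:2407.05492.
\item Rao, S. (2025). Towards a Banach space Chernoff bound for Markov chains via chaining arguments. arXiv:2508.02955.
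\item Roberts, G. O. and Rosenthal, J. S. (1997). Geometric ergodicity and hybrid Markov chains. \emph{Electron. Commun. Probab.} 2.
\item Starr, N. (1966). Operator limit theorems. \emph{Trans. Amer. Math. Soc.} 121.
\item Sznitman, A.-S. (2012). An isomorphism theorem for random interlacements. \emph{Electron. Commun. Probab.} 17.
\item Tamura, H. and Ito, K. R. (2007). A random point field related to Bose--Einstein condensation. \emph{J. Funct. Anal.} 243.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Vats, D., Flegal, J. M. and Jones, G. L. (2019). Multivariate output analysis for Markov chain Monte Carlo. \emph{Biometrika} 106. arXiv:1512.07713.
\item Wolfer, G. and Alquier, P. (2024). Optimistic estimation of convergence in Markov chains with the average-mixing time. arXiv:2402.10506.
\item Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22.
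\end{list}

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\appendix

\section{A Property of the Spreading Time}

\begin{lemma}\label{lem:spread}
For $t,t'\ge0$, $m\ge2$ and real $m'>0$,
\[
M_{t+t'}(m)\ge M_t(m)\qquad\text{and}\qquad M_{t+t'}(m)\ge M_t(m')-\frac{m'}{2m}\,e^{-2t'/\trel}.
\]
\end{lemma}

\begin{proof}
Let $h(x,\cdot)=P_{t'}\min\{f_t(x,\cdot),m'\}$. By reversibility, $h\le\min(f_{t+t'},m')$ almost everywhere and $\iint h=M_t(m')$. Taking $m'=m$ proves the first claim. For almost every $x$, the function $h(x,\cdot)$ has mean $\bar h(x)\le1$ and variance at most $m'e^{-2t'/\trel}$. The second claim follows by integrating
\[
(h-m)_+\le\frac{(h-\bar h)^2}{4(m-1)}\le\frac{(h-\bar h)^2}{2m}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

The case $m=1$ is the triangle inequality. Assume $m\ge2$, $\tau(m)<\infty$ and $\theta=0$, and put
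\[
v=me_m,\qquad \rho=1-1/m .
\]
The symbol $\lesssim$ hides constants that depend only on $b$. The variables $\varepsilon_a$ are independent random signs, independent of everything else. We make repeated use of Jensen's inequality, $\tn{\E(W\mid\mathcal G)}\le\tn W$. We also use the contraction principle: $\tn{\sum\varepsilon_a\alpha_ay_a}$ is nondecreasing in each $|\alpha_a|$ (Ledoux and Talagrand, 1991, Theorem 4.4).

We first bound sums over Poisson and Cox processes. We then treat a finite chain run for a geometric time, and finally reduce the theorem to that case.

\subsection{Poisson and Cox Sums}

Let $\nu$ be a finite measure and $H$ an $\real^p$-valued function. Let $\Xi$ be a Poisson process with intensity $\nu$, whose repeated points are regarded as distinct. Define
\[
R(\nu,H)=\tn{\sum_{a\in\Xi}\varepsilon_aH(a)}.
\]
By superposition, $R$ is nondecreasing and subadditive in $\nu$. Subtracting an independent copy gives
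\begin{equation}\label{eq:sym}
\tn{\sum_{a\in\Xi}H(a)-\nu(H)}\le R(2\nu,H)\le2R(\nu,H).
\end{equation}
Call $(\nu,H)$ \emph{controlled} if $R(y\nu,H)\lesssim vy^b$ for $0<y\le1$. The second part of the next lemma is a form of the multiplier inequality (Ledoux and Talagrand, 1991, Chapter 10).

\begin{lemma}\label{lem:mult}
The pair $(mF,g)$ is controlled. If $(\nu,H)$ is controlled and $W_a\ge0$ are independent marks from a fixed law with all moments finite, then $\tn{\sum_{a\in\Xi}\varepsilon_aW_aH(a)}\lesssim v$.
\end{lemma}

\begin{proof}
The sequence $kr_k$ is nondecreasing and subadditive, and $kr_k\le v(k/m)^b$ for $k\le m$. Hence $kr_k\le v\{(k/m)^b+2k/m\}$ for all $k$. Random signs cost a factor of at most two. If $N$ is Poisson$(ym)$, then $\E(N/m)^{2b}\le y^{2b}$ and $\E(N/m)^2\le2y\le2y^{2b}$. Therefore $R(ymF,g)\le8vy^b$.

For the second claim, group the points by $\lceil W_a\rceil$. The norm is at most
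\[
\sum_{j\ge1}j\,R\big(\Pr(\lceil W\rceil=j)\,\nu,H\big)\lesssim v\sum_{j\ge1}j\Pr(W>j-1)^b\lesssim v.\qedhere
\]
\end{proof}

In the next two lemmas, $\nu$ lives on a countable set, $(\nu,H)$ is controlled, and $\kappa$ is a symmetric kernel satisfying
\begin{equation}\label{eq:kappa}
0\le\kappa\le B,\qquad \sup_a\int\kappa(a,a')\,\nu(da')\le B,\qquad B=4096 .
\end{equation}
For $a\in\Xi$, put $d_a=\sum_{a'\in\Xi}\kappa(a,a')$.

\begin{lemma}\label{lem:degree}
For marks as in Lemma~\ref{lem:mult}, $\tn{\sum_{a\in\Xi}\varepsilon_aW_a(1+d_a)^2H(a)}\lesssim v$.
\end{lemma}

\begin{proof}
Join distinct points $a,a'$ of $\Xi$ independently with probability $\pi(a,a')=\kappa(a,a')/(2B)$. Let $n_a$ be the size of the component of $a$. Give each point an independent uniform time in $[0,1]$, and call the earliest point of each component its root. Since $n_a$ exceeds the degree of $a$, we have $1+d_a\le2B\,\E(n_a\mid\Xi)$. Thus
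\[
(1+d_a)^2\le4B^2\,\E\big(n_a^3\,1\{a\text{ is a root}\}\mid\Xi\big).
\]
By contraction and Jensen's inequality, it suffices to bound $\tn{\sum_{\text{roots}}\varepsilon_aW_an_a^3H(a)}$.

We use the branching comparison for random connection models (see Meester and Roy, 1996). Scan time upwards until an undiscovered point appears. This point is a root. Explore its component one vertex at a time, where processing a vertex reveals all its undiscovered neighbours. Then resume the scan. When the scan has reached $t_0$ and a set $\mathcal V$ has been processed, the undiscovered points form a Poisson process with intensity
\[
\Big[1\{t>t_0\}\prod_{a'\in\mathcal V}\{1-\pi(a,a')\}\Big]\nu(da)\,dt .
\]
The exploration can therefore be generated by thinning a forest. The roots of the forest are Poisson with intensity $\nu(da)\,dt$, and each vertex $a'$ has Poisson offspring with intensity $\pi(a,a')\nu(da)\,dt$. Each candidate is kept with the current probability in square brackets, and is otherwise discarded with its descendants.

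The offspring means are at most $1/2$. Add dummy vertices to make all of them equal to $1/2$. The tree sizes $Y_a$ are then independent marks with a fixed law that has an exponential tail. Every root of the graph is a root of the forest, with $n_a\le Y_a$. Contraction and Lemma~\ref{lem:mult}, with marks $W_aY_a^3$, finish the proof.
\end{proof}

\begin{lemma}\label{lem:cox}
Suppose also that $\|\nu(H)\|\lesssim v$. Let $\eta$ be a centered Gaussian field whose covariance kernel is at most $2+\kappa$ in the positive semidefinite order. Given $\eta$, let $\mathcal N$ be a Poisson process with intensity $y(1+\eta)^2\nu$, where $0<y\le1$. Then $S=\sum_{a\in\mathcal N}H(a)$ satisfies $\tn{S-\E S}\lesssim v$.
\end{lemma}

\begin{proof}
Take $\Xi$ independent of $\eta$. By diagonal dominance, the matrix $(\kappa(a,a'))_{a,a'\in\Xi}$ is at most $\mathrm{diag}(d_a)$. So, given $\Xi$, we can add an independent centered Gaussian vector to $(\eta(a))_{a\in\Xi}$ and obtain a vector $(Y_a)$ distributed as
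\[
\big(\sqrt2\,\zeta_0+\sqrt{d_a}\,\zeta_a\big)_{a\in\Xi}.
\]
Here the $\zeta$'s are independent standard normal variables, independent of $\Xi$. Write $\ell=(1+\eta)^2$.

First consider $S-\E(S\mid\eta)$. Given $\eta$, we have $\ell\le\sum_{j\ge0}1\{\ell>j\}$ and $1\{\ell>j\}\le(1+\ell)^2/(1+j)^2$. Therefore
\[
R(\ell\nu,H)\le\sum_{j\ge0}R(\nu,1\{\ell>j\}H)\lesssim R(\nu,(1+\ell)^2H).
\]
By convexity,
\[
\{1+\ell(a)\}^2\lesssim1+\eta(a)^4\le\E(1+Y_a^4\mid\eta,\Xi).
\]
In the representation above, $1+Y_a^4\lesssim(1+\zeta_0^4)(1+\zeta_a^4)(1+d_a)^2$. Now \eqref{eq:sym}, contraction, Jensen's inequality and Lemma~\ref{lem:degree} give $\tn{S-\E(S\mid\eta)}\lesssim v$.

Next, adding independent centered noise changes the conditional mean of a square only by the variance of the noise. Hence
\[
\E(S\mid\eta)-\E S=y\,\E\Big[\sum_{a\in\Xi}\big\{(1+Y_a)^2-\E\big((1+Y_a)^2\mid\Xi\big)\big\}H(a)\Bigm|\eta\Big].
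\]
In terms of the $\zeta$'s, the expression in braces is
\[
\{(1+\sqrt2\zeta_0)^2-3\}+2(1+\sqrt2\zeta_0)\sqrt{d_a}\,\zeta_a+d_a(\zeta_a^2-1).
\]
The first term multiplies the independent vector $\sum_{a\in\Xi}H(a)$, whose norm is $\lesssim v$ by \eqref{eq:sym} and the bound on $\nu(H)$. The variables $\zeta_a$ and $\zeta_a^2-1$ are centered and independent across $a$. After symmetrization, Lemma~\ref{lem:degree} bounds the other two terms.
\end{proof}

\subsection{A Finite Chain Run for a Geometric Time}

Let $\X$ be finite with $F>0$. Inner products and operator norms are those of $L^2(F)$. The \emph{density} of a matrix $C$ is $C(x,y)/F(y)$.

\begin{proposition}\label{prop:finite}
Let $Q$ be a reversible Markov matrix with $\ip h{Qh}\le\frac12\ip hh$ whenever $\E_Fh=0$. Let $C_0$ be self-adjoint and positive semidefinite, with $0\le C_0\le Q$ entrywise, density at most $m$, and $\ip1{C_01}\ge1/4$. Suppose $\E_Fg=0$ and $(mF,g)$ is controlled. Let $Z$ be a stationary $Q$-chain, and let $L$ be independent of $Z$ with $\Pr(L>j)=\rho^j$. Then
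\[
\tn{\sum_{j=1}^Lg(Z_j)}\lesssim v .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: splitting the kernel.}
Choose $G\subset\X$ to maximize $\ip{1_G}{C_01_G}-F(G)/8$, and let $C_1(x,y)=1_G(x)C_0(x,y)1_G(y)$. Comparing $G$ with $\X$ gives $\ip1{C_11}\ge1/8$. Comparing $G$ with $G\setminus\{x\}$ gives $C_11(x)\ge1/16$ for $x\in G$. Put
\[
C=\rho C_1,\qquad K=\rho Q-C .
\]
Both matrices are nonnegative and self-adjoint, $C$ is positive semidefinite, and $\|C_1\|\le1$.

We claim that $\|K\|\le71/72$. Since $K$ is nonnegative, its norm is its largest eigenvalue. Let $h$ be a unit vector whose mean zero part has norm $y$. Then $\ip h{Qh}\le1-y^2/2$, which suffices if $y\ge1/6$. If $y<1/6$, then
\[
\ip h{C_1h}^{1/2}\ge\{(1-y^2)/8\}^{1/2}-y>1/6,
\]
and the claim follows in this case too. Define
\[
T=(I-K)^{-1},\qquad u=(I-K)1=1/m+C1 .
\]
Then $Tu=1$ and $u>0$, and $u\ge1/32$ on $G$.

\medskip
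\emph{Step 2: tours.}
A \emph{tour} is a finite sequence $a=(x_1,\dots,x_l)$ with $l\ge1$. Its ends are $a_-=x_1$ and $a_+=x_l$. Set
\[
w(a)=F(x_1)\prod_{i<l}K(x_i,x_{i+1}),\qquad \nu(a)=m\,u(a_-)w(a)u(a_+),\qquad H(a)=\sum_{i\le l}g(x_i).
\]
All three are invariant under reversal of $a$, and $\ip h{Th'}=\sum_aw(a)h(a_-)h'(a_+)$. Since $Tu=1$, the image of $\nu$ under either end is $muF$.

For the same reason, the pairs $(a,i)$ with $x_i=x$, weighted by $\nu(a)$, have total mass $mF(x)$. In particular $\nu(H)=0$. After this mass is normalized, the two arms of $a$ leaving position $i$ are independent killed chains from $x$ with transition matrix $K$.

We show that $(\nu,H)$ is controlled. Let $\vartheta=143/144$ and $V=\sum_{j\ge0}\vartheta^{-j}K^j1$, so that $V\ge1$ and $KV\le\vartheta V$. Rank the positions of each tour by decreasing value of $V$, breaking ties by position. Suppose a position holding $x$ has rank $r\ge2$. Then one arm visits $\{V\ge V(x)\}$ at some distance $j\ge(r-1)/2$. By Markov's inequality, this has probability at most
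\[
2\sum_{j\ge(r-1)/2}\frac{K^jV(x)}{V(x)}\le288\,\vartheta^{(r-1)/2}.
\]
Let $\nu_r$ be the image of $\nu$ under the state of rank $r$, for the tours that have one. We have shown that $\nu_r\le\min(1,288\vartheta^{(r-1)/2})\,mF$. Splitting $H$ by rank gives, for $0<y\le1$,
\[
R(y\nu,H)\le\sum_{r\ge1}R(y\nu_r,g)\lesssim vy^b .
\]

\medskip
\emph{Step 3: cutting the path.}
The path $(Z_1,\dots,Z_L)$ equals $(x_1,\dots,x_l)$ with probability
\[
m^{-1}F(x_1)\prod_{i<l}(C+K)(x_i,x_{i+1}).
\]
Label each step $C$ or $K$ at random, in proportion to the two summands. Cut the path into tours at the $C$-steps. We have $(I-CT)u=1/m$. Hence the nonnegative matrix $CT$ has spectral radius less than one, and
\begin{equation}\label{eq:u}
(I-CT)^{-1}1=mu .
\end{equation}
Sum over what precedes and what follows an occurrence of a tour $a$. By \eqref{eq:u} and reversibility, the expected number of its occurrences is $m^{-1}\cdot mu(a_-)\cdot w(a)\cdot mu(a_+)=\nu(a)$.

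Let $\A$ be the set of tours with both ends in $G$. Write $\sum_{j\le L}g(Z_j)=S_{\A}+S'$, where $S_{\A}$ is the sum of $H$ over the tours of the path that lie in $\A$. A $C$-step joins two points of $G$, so only the first and last tours can lie outside $\A$. Thus $\nu(\A^c)\le2$, and
\[
\tn{S'}^2\le2\int_{\A^c}\|H\|^2d\nu\le2e^2R(1_{\A^c}\nu,H)^2\lesssim v^2 .
\]
The second inequality comes from the event that the Poisson process has exactly one point. It also follows that $\|\nu(1_{\A}H)\|=\|\E S'\|\lesssim v$. From now on $\nu$ is restricted to $\A$. It remains to bound $S_{\A}$.

\medskip
\emph{Step 4: real and ghost marks.}
A tour will correspond to the product of the values of a Gaussian field at its two ends, which can be negative. We add ghost marks to complete this product to a square.

Let $q=1/33$. Given the tours of the path, attach at most one mark to each of them, independently, as follows.
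\begin{itemize}
\item A tour $a\in\A$ receives the \emph{real} mark $a$ with probability $q$.
\item A one-point tour $(x)$ with $x\in G$ may instead receive a \emph{ghost} mark. Each $a\in\A$ with $a_-=x$ is chosen with probability $qw(a)u(a_+)/\{F(x)u(x)\}$.
\end{itemize}
The ghost probabilities sum to at most $q\,Tu(x)/u(x)\le32q$, so the rule is well defined. For either kind of mark, the expected number of marks equal to $a$ is $q\nu(a)$.

Let $S_1$ be the sum of $H$ over the ghost marks, and $S_2$ its sum over all marks. Then $\|\E S_i\|\lesssim v$. Given the tours, $S_2-S_1$ has mean $qS_{\A}$. It therefore suffices to prove that $\tn{S_i}\lesssim v$ for $i=1,2$.

\medskip
\emph{Step 5: the isomorphism.}
Fix $i$, and let $z:\A\to[0,1]$ be invariant under reversal. Let $\Phi(z)$ be the expected product of $z$ over the marks counted in $S_i$. Define $T_z$ like $T$, but multiply the weight of each tour by the expected factor that it contributes to this product. Then $T_z$ is self-adjoint, $0\le T_z\le T$ entrywise, and
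\[
\Phi(z)=m^{-1}\ip1{T_z(I-CT_z)^{-1}1}.
\]
For a function $\varphi=\sqrt m\,u\psi$, the ghost and real marks contribute, respectively,
\[
q\sum_{a\in\A}(z(a)-1)\nu(a)\psi(a_-)^2\qquad\text{and}\qquad q\sum_{a\in\A}(z(a)-1)\nu(a)\psi(a_-)\psi(a_+)
\]
to $\ip\varphi{(T_z-T)\varphi}$. By invariance under reversal,
\begin{equation}\label{eq:square}
\tfrac12\ip\varphi{(T_z-T)\varphi}=\sum_{a\in\A}(z(a)-1)\,\ell_i(a)\nu(a),
\end{equation}
where
\[
\ell_1(a)=\frac q2\,\psi(a_-)^2,\qquad \ell_2(a)=q\Big\{\frac{\psi(a_-)+\psi(a_+)}2\Big\}^2 .
\]

Let $\varphi_0$ be Gaussian with constant mean $m^{-1/2}$ and covariance operator $C$. Since $CT_z$ has spectral radius less than one, Gaussian integration gives
\[
\E\exp\{\tfrac12\ip{\varphi_0}{T_z\varphi_0}\}=\det(I-CT_z)^{-1/2}\exp\{\tfrac12\Phi(z)\}.
\]
Let $\varphi$ have the law of $\varphi_0$ tilted by $\exp\{\frac12\ip{\varphi_0}{T\varphi_0}\}$. Dividing the last identity by its value at $z=1$, we obtain
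\begin{equation}\label{eq:iso}
\E\, e^{\frac12\ip\varphi{(T_z-T)\varphi}}
=\exp\Big\{\frac{\Phi(z)-1}2\Big\}\,
\exp\Big\{\sum_{k\ge1}\frac{\mathrm{tr}[(CT_z)^k]-\mathrm{tr}[(CT)^k]}{2k}\Big\}.
\end{equation}

Identify each tour with its reversal. By \eqref{eq:square}, the left side of \eqref{eq:iso} is the probability generating functional of a Cox process $\mathcal N$ with intensity $\ell_i\nu$. The first factor on the right generates the marks of a Poisson$(1/2)$ number of independent paths. The series $\sum_k\mathrm{tr}[(CT_z)^k]/(2k)$ has nonnegative coefficients in $z$ and converges at $z=1$. So the second factor generates a compound Poisson point process.

Thus $\mathcal N$ is distributed as the superposition of these two independent processes. Let $S=\sum_{a\in\mathcal N}H(a)$, and let $\widetilde S$ be the sum of a Poisson$(1/2)$ number of independent copies of $S_i$. All these sums are square integrable, because $\nu(\|H\|^2)<\infty$ and $\varphi$ is a finite Gaussian vector. Jensen's inequality removes the second process, giving $\tn{\widetilde S-\E\widetilde S}\le\tn{S-\E S}$. Restricting to the event of exactly one copy, we conclude that
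\begin{equation}\label{eq:Si}
\tn{S_i}\lesssim\tn{\widetilde S}\le\tn{S-\E S}+\tfrac12\|\E S_i\| .
\end{equation}

\medskip
\emph{Step 6: the covariance.}
The tilted field $\varphi$ is Gaussian. By \eqref{eq:u}, its mean is $m^{-1/2}(I-CT)^{-1}1=\sqrt m\,u$. Its covariance operator is
\[
(I-CT)^{-1}C=C+C(I-\rho Q)^{-1}C\le3C+m\,C\Pi C,
\]
where $\Pi$ is the projection onto constants. Here we used $T(I-CT)^{-1}=(I-\rho Q)^{-1}\le m\Pi+2I$ and $C^2\le C$.

The density of $C\Pi C$ is $\{u(x)-1/m\}\{u(y)-1/m\}$. In the positive semidefinite order, this is at most $2u(x)u(y)+2/m^2$. Hence $\psi-1$ is a centered Gaussian field whose covariance on $G$ is at most $2+\kappa_0$, where
\[
\kappa_0(x,y)=\frac{3C(x,y)/F(y)+2/m}{m\,u(x)u(y)} .
\]
For $x,y\in G$,
\[
0\le\kappa_0(x,y)\le4096,\qquad \int_G\kappa_0(x,y)\,mu(y)F(dy)\le\frac{3C1(x)+2/m}{u(x)}\le3 .
\]
For $i=1$, take $\kappa(a,a')=\kappa_0(a_-,a'_-)$. For $i=2$, take the average of $\kappa_0$ over the four pairs of ends. Either end maps $\nu$ to a measure at most $muF$ on $G$, so \eqref{eq:kappa} holds. Lemma~\ref{lem:cox} gives $\tn{S-\E S}\lesssim v$, and \eqref{eq:Si} completes the proof.
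\end{proof}

\subsection{The General Case}

Write $\tau=\tau(m)$. By Lemma~\ref{lem:spread}, $M_\tau(m)\ge1/2$. Let $U$ be the self-adjoint operator with density $\min(f_\tau,m)$. Let $E_j$ be the conditional expectations for an increasing sequence of finite partitions that generates the $\sigma$-field. On the cells of positive measure, define
\[
Q^{(j)}=(E_jP_\tau E_j)^2,\qquad C_0^{(j)}=(E_jUE_j)^2,\qquad g^{(j)}=E_jg .
\]
These satisfy the hypotheses of Proposition~\ref{prop:finite}:
\begin{itemize}
\item Since $\tau\ge\trel$, the norm of $Q^{(j)}$ on mean zero functions is at most $e^{-2}$.
\item The matrix $E_jUE_j$ is entrywise at most $E_jP_\tau E_j$ and has density at most $m$. Its square is therefore entrywise at most $Q^{(j)}$ and has density at most $m$.
\item We have $\ip1{C_0^{(j)}1}\ge\ip1{U1}^2\ge1/4$.
\item By Lemma~\ref{lem:mult} and Jensen's inequality, $(mF,g^{(j)})$ is controlled uniformly in $j$.
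\end{itemize}
As $j\to\infty$, $Q^{(j)}\to P_{2\tau}$ strongly and $g^{(j)}\to g$ in $L^2(F)$. So the finite dimensional characteristic functions of $g^{(j)}$ along the $Q^{(j)}$-chain converge to those of $g$ along a stationary $P_{2\tau}$-chain $Z$. By Fatou's lemma, the conclusion of Proposition~\ref{prop:finite} holds for $Z$. Averaging over $L$ gives
\begin{equation}\label{eq:disc}
\tn{\sum_{j\ge0}\rho^jg(Z_{j+1})}\lesssim v .
\end{equation}

Define $\alpha$ by $e^{-2\tau\alpha}=\rho$, so that $\alpha\le1/(m\tau)\le1$. Let $\beta=1/(1+\alpha)$ and $W_k=\sum_{i\ge0}\beta^ig(X_{k+i})$. If $N_t$ is an independent Poisson process of rate one, then
\[
\beta W_1=\E\Big[\int_0^\infty e^{-\alpha t}g(X_{1+N_t})\,dt\Bigm|X\Big].
\]
The integral equals $\int_0^{2\tau}e^{-\alpha t}\sum_{j\ge0}\rho^jg(X_{1+N_{t+2\tau j}})\,dt$. For each $t$, the inner sum has the law of the sum in \eqref{eq:disc}. Hence $\tn{W_k}\lesssim\tau v$ for all $k$. Finally,
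\[
\sum_{k=1}^ng(X_k)=W_1+(1-\beta)\sum_{k=2}^nW_k-\beta W_{n+1}.
\]
For $n\ge m\tau$ this yields $\tn{\theta_n}\lesssim(2/n+\alpha)\tau v\le3v/m=3e_m$. \qed

\section{Proof of Theorem \ref{thm:lower}}

Since $e_m$ is largest when $b=1/2$, we take $b=1/2$. Put $\delta=(100A)^{-2}$ and $m_0=2/\delta$.

\medskip
\emph{Case 1: $n\le\delta m\trel$.}
Project $P$ onto a partition into three sets of positive measure. The resulting stochastic matrix has nonnegative trace, so $\lambda\ge-1/2$. By the spectral theorem, the supremum of the mean squared error over scalar $g$ of unit variance is at least
\[
n^{-2}\sum_{i,j\le n}\lambda^{|i-j|}\ge\tfrac14\min(1,\trel/n).
\]
For $\lambda\ge0$, this inequality follows by keeping the terms with $|i-j|\le\trel/2$, each of which is at least $1/2$. For $-1/2\le\lambda<0$, the left side is at least $(1+\lambda)/\{n(1-\lambda)\}\ge\trel/(2n)$. So some such $g$ has mean squared error at least $1/(5\delta m)$. This exceeds $A^2/m=A^2e_m^2$.

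\medskip
\emph{Case 2: $n>\delta m\trel$.}
Put
\[
l=\Big\lceil\frac{2n}{\delta m}\Big\rceil,\qquad t=2l+80,\qquad m'=\frac{6400m}\delta,\qquad t'=\frac{\trel}2\log\frac{12800}\delta .
\]
Since $1/2\le\trel<n/(\delta m)$, we have $t+t'+\trel\le C_\delta n/m$ for a constant $C_\delta$ depending only on $\delta$. Take $c=1/(2C_\delta)$. Then $n\le cm\tau(m)$ implies $t+t'<s(m)$, and Lemma~\ref{lem:spread} gives $M_t(m')<3/4$.

Let $E\subset\X^2$ be the union of $\{f_t>m'\}$ and an $F\otimes F$-null set carrying the singular part of $F(dx)P_t(x,dy)$. Its sections satisfy $F(E_x)\le1/m'$ for almost every $x$. For an independent Poisson$(t)$ variable $N$,
\[
\Pr(X_N\in E_{X_0})>1/4 .
\]

We enlarge $E_x$ to a set in which the path stays. Starr's (1966) maximal inequality states that $\|\sup_{k\ge0}|P^{2k}h|\|_2\le2\|h\|_2$. Basu, Hermon and Peres (2017) use it in a similar way to relate mixing and hitting times. Define
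\[
D_x=\Big\{y:\sup_{k\ge0}P^k1_{E_x}(y)\ge1/20\Big\}.
\]
Applying the inequality to $1_{E_x}$ and to $P1_{E_x}$ gives $F(D_x)\le3200F(E_x)\le\delta/(2m)$. Let $\sigma$ be the first $k\ge0$ with $X_k\notin D_{X_0}$. By the strong Markov property,
\[
\Pr(X_N\in E_{X_0})\le\Pr(\sigma>l)+\Pr(N<l)+1/20 .
\]
Chebyshev's inequality gives $\Pr(N<l)\le4/t\le1/20$. Thus $\Pr(\sigma>l)\ge3/20$.

Approximate $\{(x,y):y\in D_x\}$ by a finite union of rectangles, within $\epsilon$ in the measure $F\otimes F+\sum_{k=0}^lF(dx)P^k(x,dy)$. Then delete the sections of measure greater than $\delta/m$. The corresponding $x$ have measure at most $2m\epsilon/\delta$. For small $\epsilon$, we obtain a finite partition of $\X$ and a union $D$ of products of its cells such that
\[
F(D_x)\le\delta/m\ \text{ for all }x,\qquad \Pr(X_0,\dots,X_l\in D_{X_0})\ge1/8 .
\]

Call $x$ and $y$ \emph{adjacent} if $(x,y)\in D$ or $(y,x)\in D$. A \emph{clique} is a union of cells, of measure at most $\delta/m$, in which any two points, equal or not, are adjacent. Let $J=\lceil n/l\rceil$, so that $J\le\delta m$. Let $\mathcal S$ be the finite family of unions of at most $J$ cliques. Each member has measure at most $\delta^2$. Take $g=(1_S)_{S\in\mathcal S}$ with the maximum norm.

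\emph{The chain has a large error.}
Call a time $k$ good if $X_k,\dots,X_{k+l}\in D_{X_k}$. Divide $\{1,\dots,n\}$ into $J$ intervals of length at most $l$. Within one interval, the cells occupied at good times are pairwise adjacent, and they all lie in $D_{X_k}$ for the first good time $k$. So they form a clique. Hence one member of $\mathcal S$ contains the states at all good times, and
\[
\E\|\theta_n-\theta\|\ge1/8-\delta^2\ge1/16 .
\]

\emph{Independent draws have a small error.}
Among $k\le m$ independent draws, let $Y$ count those adjacent to another draw. Then $\E Y\le2\delta k^2/m$. Since $Y\le k$, it follows that $\E Y^2\le2\delta k^2$. A clique contains at most one of the remaining draws, so each member of $\mathcal S$ contains at most $J+Y$ draws. Therefore
\[
r_k\le\min(1,J/k)+\sqrt{2\delta}+\delta^2,\qquad
e_m\le\sqrt{J/m}+\sqrt{2\delta}+\delta^2\le4\sqrt\delta .
\]
Thus $Ae_m\le1/25<1/16$. \qed

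\section{Proofs of Theorems \ref{thm:finite} and \ref{thm:var}}

Let $N_t$ be an independent Poisson$(t)$ variable. For any measurable $E\subset\X^2$,
\begin{equation}\label{eq:test}
M_t(m)\le\Pr\{(X_0,X_{N_t})\notin E\}+m\,(F\otimes F)(E).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Since $y-Ny^2\le1/(4N)$, we have $M_0(N)=\sum_x\min\{F(x),NF(x)^2\}\ge3/4$. Lemma~\ref{lem:spread} with $m'=N$ gives $s(m)\le\frac12\trel\log_+(2N/m)$.

On a $d$-regular graph, apply \eqref{eq:test} to the pairs at distance at most $3t$. This gives $M_t(m)\le1/3+md^{3t+1}/N$, so $3s(m)+1\ge\log_d\{N/(6m)\}$. Together with $\trel\ge1/2$, this proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
For $k\ge1$, the density $h_k$ of $(X_0,X_k)$ with respect to $F\otimes F$ satisfies $\iint h_k^2=(1-\phi^{2k})^{-d}$. This is at most $m$ once $\phi^{2k}\le\min\{1/2,(\log m)/(2d)\}$. That condition holds for $k\ge k_0$, where $k_0=O(\trel\log(2+d/\log m))$. For such $k$,
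\[
\iint\min(h_k,m)\ge1-\frac1{4m}\iint h_k^2\ge\frac34 .
\]
By concavity, $M_t(m)\ge\frac34\Pr(N_t\ge k_0)$. This is at least $1/2$ for $t=2k_0+12$, which proves the upper bound.

For the lower bound, put $r=\phi^{4t}$ and $E=\{(x,y):x^Ty\ge dr/2\}$. For $k\le4t$, the variable $X_0^TX_k$ has mean at least $dr$ and variance at most $2d$. Under $F\otimes F$,
\[
\E\exp(rx^Ty/4)=(1-r^2/16)^{-d/2}\le e^{dr^2/16}.
\]
Now \eqref{eq:test} and the inequalities of Markov and Chebyshev give
\[
M_t(m)\le\frac14+\frac8{dr^2}+me^{-dr^2/16}.
\]
The right side is less than $1/2$ if $dr^2\ge100\log m$. Since $\phi\ge e^{-2/\trel}$, we obtain $s(m)\ge\frac1{16}\trel\log\{d/(100\log m)\}$. Adding $\trel$ completes the proof.
\end{proof}

\end{document}
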